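\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{An inverse theorem for infinite monochromatic sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lian, Shao, Xiao, Xu and Zhang recently solved Owings's problem: every $2$-colouring of $\N$ has an infinite monochromatic sumset $X+X$. This fails for three colours. We prove a structure theorem that holds for any finite number of colours and has their result as a special case. It says that if the colour of the sums of distinct elements of $X$ can be predicted from the cell of a finite partition containing $X$, then, outside a small set, the colouring of the even numbers comes from a rotation of a compact group. We deduce a version of Owings's statement for all finite colourings, determine which dilates $kX$ can replace $2X$ in it, and gain one colour in the pattern argument of Leader and Russell.
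\end{abstract}

\maketitle

\section{Introduction}

For $X\subseteq\N=\{1,2,\dots\}$, write $X\oplus X=\{x+y:x,y\in X,\ x\ne y\}$ and $kX=\{kx:x\in X\}$, so that $X+X=(X\oplus X)\cup 2X$. By Ramsey's theorem, every finite colouring of $\N$ admits an infinite $X$ for which each of $X\oplus X$ and $2X$ is monochromatic. In 1974, J. Owings \cite{owings} asked whether, for a $2$-colouring, the two colours can be made equal. N. Hindman \cite{hindmanrep} showed that they can if one class contains arbitrarily long progressions of even numbers with a fixed difference, and he gave a counterexample with three colours. The question was settled only recently.

\begin{thm}[\cite{huang}]\label{owings}
For every $2$-colouring of $\N$ there is an infinite $X\subseteq\N$ such that $X+X$ is monochromatic.
\end{thm}

For more colours, attention turned to larger structures. N. Hindman, I. Leader and D. Strauss \cite{hls} found finite colourings with no infinite monochromatic sumset on all rational vector spaces of dimension below $\aleph_\omega$, and I. Leader and P. A. Russell \cite{lr} showed that there are none in dimension $\beth_\omega$. P. Komj\'ath, I. Leader, P. A. Russell, S. Shelah, D. T. Soukup and Z. Vidny\'anszky \cite{six} proved that consistently there are none on $\R$, and J. Zhang \cite{zhang} removed their large cardinal assumption.

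In this paper we ask what remains true in $\N$ itself for an arbitrary number of colours. In a counterexample to Theorem \ref{owings}, the colour of $X\oplus X$ would always be the opposite of the colour of $2X$, so it could be read off from any one element of $X$. That property makes sense for every finite colouring.

\begin{dfn}
Let $A$ be finite and let $c,r:\N\to A$. We say that $c$ \emph{predicts} $r$ if, whenever $X\subseteq\N$ is infinite, $c$ is constant on $X$ and $r$ is constant on $X\oplus X$, the two constant values are equal.
\end{dfn}

Periodic colourings $r$ are predicted by $c(n)=r(2n)$. So is the colouring that records whether the fractional part of $n\sqrt2$ is below $1/2$. We show that every example is essentially of this kind.

Let $K$ be the Bohr compactification of $\Z$, a compact abelian group containing $\Z$ as a dense subgroup. A set of integers is \emph{syndetic} if it has bounded gaps, \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if it contains the intersection of a syndetic set and a thick set. The sets that are not piecewise syndetic form a proper ideal.

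\begin{mthm}
Suppose that $A$ is finite and that $c:\N\to A$ predicts $r:\N\to A$. Then there are pairwise disjoint open sets $O_i\subseteq K$ $(i\in A)$ with dense union, and a set $E\subseteq\N$ which is not piecewise syndetic, such that:
\begin{enumerate}
\item every $n\in\N\setminus E$ lies in some $O_i$, and then $c(n)=r(2n)=i$;
\item for some neighbourhood $V$ of $0$ in $K$, if $\psi\in V\cap O_i$ and $2\psi\in O_j$, then $i=j$.
\end{enumerate}
\end{mthm}

No relation between $c(n)$ and $r(2n)$ is assumed. The theorem says that if the colour of $X\oplus X$ can be predicted at all, then outside $E$ the prediction is the colour of $2X$.

We give three applications. For a finite colouring of $\N$, write $i\to j$ if there is an infinite $X$ such that $2X$ has colour $i$ and $X\oplus X$ has colour $j$.

\begin{cor}\label{walk}
For every finite colouring of $\N$ there are $k\ge0$ and colours $i_0,\dots,i_k,j_0,\dots,j_k$ such that
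\[
i_0\to j_0\leftarrow i_1\to j_1\leftarrow\dots\leftarrow i_k\to j_k=i_0.
\]
In particular, if $\pi$ is a permutation of the colours with no fixed point, then $i\to j$ for some $i$ and some $j\ne\pi(i)$.
\end{cor}

Theorem \ref{owings} is the case in which $\pi$ exchanges two colours. For two colours we can also say exactly which dilates may take the place of $2X$.

\begin{cor}\label{dilate}
Let $k\in\N$. Every $2$-colouring of $\N$ admits an infinite $X$ with $(X\oplus X)\cup kX$ monochromatic if and only if $k$ is a power of $2$.
\end{cor}

For an ordinal $\gamma$, let $N(\gamma)$ be the additive semigroup of finitely supported functions $\gamma\to\N\cup\{0\}$. Call a colouring of $N(\gamma)$ \emph{canonical} if the colour of $x$ depends only on the sequence of its non-zero values, read in increasing order of the coordinates. The positive results of \cite{lr,six,zhang} rest on a pattern argument of Leader and Russell, found independently by Komj\'ath. In the form of \cite[Lemma 2.1]{six}, it handles canonical colourings of $N(\omega+m)$ with $m+1$ colours.

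\begin{cor}\label{canonical}
For every $m<\omega$ and every canonical colouring of $N(\omega+m)$ with $m+2$ colours, there is an infinite $X\subseteq N(\omega+m)$ such that $X+X$ is monochromatic.
\end{cor}

\begin{remark}
Corollary \ref{canonical} needs homogeneity for infinitely many sequences of values, whereas \cite[Lemma 2.1]{six} needs it for finitely many. For this reason it does not improve the known dimension bounds for arbitrary colourings, and it leaves the case of three colours on $\R$ open.
\end{remark}

Dynamical methods have been central to recent work on infinite sumsets, notably the proof of Erd\H os's $B+B+t$ conjecture by B. Kra, J. Moreira, F. K. Richter and D. Robertson \cite{kmrr}. The work closest to ours is \cite{huang}, which approached Owings's problem through ultrafilters, topological dynamics and equicontinuous factors. We use the same circle of ideas, with rotations of $K$ as the equicontinuous factors, but we use none of the results of \cite{huang}. In particular, we obtain a short proof of Theorem \ref{owings}.

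We assume the basic facts about ultrafilters and minimal systems, for which see \cite{hs}. The only other ingredient in the proof of the Main Theorem is Theorem \ref{bfw} below.

\section{The proof of the Main Theorem}

Section \ref{ultra} turns prediction into an identity between ultrafilter limits, and Section \ref{minimal} records two facts about $K$. We prove the Main Theorem in Section \ref{proof} and the corollaries in Section \ref{apps}.

\subsection{Ultrafilters and prediction}\label{ultra}

Let $\N^*$ be the space of non-principal ultrafilters on $\N$. For $p\in\N^*$ and $t\in\Z$, the ultrafilters $p+t$ and $2p+t$ are the images of $p$ under $n\mapsto n+t$ and $n\mapsto2n+t$. Let $\bar p=\lim_{n\to p}n\in K$.

For a finite set $A$, let $T$ denote the shift on $A^\Z$, given by $(Ty)(t)=y(t+1)$. We also write $T$ for the homeomorphism $(y,\ph)\mapsto(Ty,\ph+1)$ of the compact Hausdorff space $A^\Z\times K$. For a point $\zeta$ of either space, put $p\zeta=\lim_{n\to p}T^n\zeta$. Thus $p(y,\ph)=(py,\ph+\bar p)$, and $p\zeta$ belongs to every closed invariant set containing $\zeta$.

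For $f:\N\to A$ and $p\in\N^*$, define
\[
f_p(t)=\lim_{n\to p}f(n+t)\quad(t\in\Z),\qquad \hat f(p)=(f_p,\bar p),\qquad Z_f=\{\hat f(p):p\in\N^*\}.
\]
We have $\hat f(p+t)=T^t\hat f(p)$, and $Z_f$ is closed and invariant.

Until the end of Section \ref{proof}, suppose that $c$ predicts $r$, and put $R(n)=r(2n)$.

\begin{lemma}\label{identity}
For every $p\in\N^*$ we have $c_{2p}=pR_p$. Equivalently, $\hat c(2p)=p\hat R(p)$.
\end{lemma}

\begin{proof}
Let $q\in\N^*$, $i=\lim_{a\to q}c(a)$ and $j=\lim_{a\to q}\lim_{b\to q}r(a+b)$. Choose $x_0<x_1<\cdots$ so that $c(x_n)=i$, $\lim_{b\to q}r(x_n+b)=j$, and $r(x_m+x_n)=j$ for all $m<n$. At each stage the admissible choices form a set in $q$. Since $c$ predicts $r$, we get $i=j$. For $q=2p+t$ this reads
\[
c_{2p}(t)=\lim_{a\to p}\lim_{b\to p}R(a+b+t)=(pR_p)(t).\qedhere
\]
\end{proof}

The left side of this identity is continuous in $p$, and the next lemma exploits that. Let $x\in A^\Z$ and $L\in\N$. Say that an integer $w\ge L$ is \emph{$L$-good for $x$} if, for every $a>w$,
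\[
R(a+t)=x(t)\text{ for all }|t|\le w\quad\Longrightarrow\quad c(2a+t)=x(a+t)\text{ for all }|t|\le L.
\]
Taking limits, we see that for such a $w$ and any $p\in\N^*$,
\begin{equation}\label{good}
R_p=x\text{ on }[-w,w]\quad\Longrightarrow\quad c_{2p}=px\text{ on }[-L,L].
\end{equation}

\begin{lemma}\label{window}
For every $x\in A^\Z$ and $L\in\N$, some $w$ is $L$-good for $x$. For fixed $w$ and $L$, the set of $x$ for which $w$ is $L$-good is closed.
\end{lemma}

\begin{proof}
Suppose that no $w\ge L$ is $L$-good for $x$, and let $a_w>w$ witness this. Take $p\in\N^*$ containing every tail of the sequence $(a_w)$. Then $R_p=x$, while $c_{2p}$ and $px$ differ somewhere on $[-L,L]$. This contradicts Lemma \ref{identity}.

For the second assertion, note that for each fixed $a$ the defining implication involves only finitely many coordinates of $x$.
\end{proof}

\subsection{Minimal sets over the Bohr compactification}\label{minimal}

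A \emph{minimal set} is a non-empty closed invariant set containing no smaller one. Finitely many translates of any non-empty relatively open subset cover a minimal set, so every orbit in the minimal set visits that subset at a syndetic set of times. Since $K$ is minimal under $\ph\mapsto\ph+1$, every minimal subset of $A^\Z\times K$ projects onto $K$. We need the following standard strengthening.

\begin{lemma}\label{semiopen}
If $N\subseteq A^\Z\times K$ is minimal and $U\subseteq N$ is non-empty and relatively open, then the projection of $U$ to $K$ has non-empty interior.
\end{lemma}

\begin{proof}
Choose a non-empty relatively open $U'$ with $\cl U'\subseteq U$. Finitely many translates of $U'$ cover $N$. Hence finitely many translates of the projection of $\cl U'$ cover $K$. That projection is closed, so it has non-empty interior.
\end{proof}

We also use the following result of V. Bergelson, H. Furstenberg and B. Weiss, which sharpens a theorem of R. Jin \cite{jin}. We apply it only to syndetic sets.

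\begin{thm}[\cite{bfw}]\label{bfw}
If $S,S'\subseteq\Z$ have positive upper Banach density, then $S+S'$ is piecewise Bohr. That is, there are a thick set $Q\subseteq\Z$ and a non-empty open set $B\subseteq K$ with $Q\cap B\subseteq S+S'$.
\end{thm}

\subsection{Proving the Main Theorem}\label{proof}

Fix a minimal set $N\subseteq Z_R$. For $\ph\in K$ and $i\in A$, let
\begin{gather*}
\Lambda(\ph)=\{y(0):(y,\ph)\in N\},\\
K_i=\{\ph:i\in\Lambda(\ph)\},\qquad O_i=\{\ph:\Lambda(\ph)=\{i\}\}.
\end{gather*}
The sets $K_i$ are closed and cover $K$, so the sets $O_i$ are open and pairwise disjoint. Say that $(y,\ph)\in A^\Z\times K$ \emph{fits} on $I\subseteq\Z$ if $y(t)\in\Lambda(\ph+t)$ for all $t\in I$. Let $\Sigma$ be the set of points that fit on all of $\Z$. It is closed and invariant, and it contains $N$.

To begin with, $\Lambda$ describes $R$ only on certain long intervals, which could be very rare. Steps 1 and 2 establish two properties of $\Lambda$. Step 3 shows that an interval on which $R$ nearly fits gives an interval of twice the length on which $c$ fits exactly. Step 4 uses this expansion to show that such intervals occur everywhere, and Step 5 completes the proof.

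\medskip

\textbf{Step 1.} We first show that $\Lambda$ is single-valued on a dense set.

\begin{clm}\label{dense}
The set $G=\bigcup_{i\in A}O_i$ is dense in $K$, and $K_i=\cl O_i$ for every $i$.
\end{clm}

\begin{proof}
Let $O\subseteq K$ be non-empty and open. Choose $L$ so that the sets $O-t$ with $|t|\le L$ cover $K$.

Let $M$ be the projection of $N$ to $A^\Z$, which is again minimal. By Lemma \ref{window} and the Baire category theorem, there are $w$ and a non-empty relatively open $U\subseteq M$ such that $w$ is $L$-good for every point of $U$. Shrinking $U$, we may assume that all its points agree on $[-w,w]$.

Pick $p$ with $\hat R(p)=(y,\ph)\in N$, and put $z=py=c_{2p}$. Then $(z,2\ph)=p(y,\ph)$ belongs to $N$. The set $S=\{s\in\Z:T^sy\in U\}$ is syndetic. For $s,s'\in S$, apply \eqref{good} to the ultrafilter $p+s$ and the point $x=T^{s'}y$. It gives
\[
T^{2s}z=T^{s+s'}z\quad\text{on }[-L,L].
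\]
The same holds with $s$ and $s'$ exchanged. Hence there is a single $\eta:[-L,L]\to A$ such that $T^nz$ extends $\eta$ for every $n\in S+S$.

By Theorem \ref{bfw}, there are a thick $Q$ and a non-empty open $B\subseteq K$ with $Q\cap B\subseteq S+S$. Consider the relatively open set
\[
\{(y',\ph')\in N:\ph'\in2\ph+B\text{ and }y'\text{ does not extend }\eta\}.
\]
If it were non-empty, it would contain $T^n(z,2\ph)$ for a syndetic set of $n$, hence for some $n\in Q$. Such an $n$ lies in $Q\cap B\subseteq S+S$, a contradiction. So this set is empty, and therefore $2\ph+B+t\subseteq O_{\eta(t)}$ for all $|t|\le L$. By the choice of $L$, one of the sets $2\ph+B+t$ meets $O$. Thus $G$ is dense.

Now suppose that $O$ meets $K_i$. By Lemma \ref{semiopen}, applied to the set of $(y',\ph')\in N$ with $y'(0)=i$ and $\ph'\in O$, the set $K_i\cap O$ has non-empty interior. It therefore meets $G$, and so $O$ meets $O_i$.
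\end{proof}

\textbf{Step 2.} Next, $\Lambda$ has a local dilation property at every point of $K$.

\begin{clm}\label{local}
Every $\ph\in K$ has an open neighbourhood $V_\ph$ such that
\[
\Lambda(\ph+\psi+\eps)\subseteq\Lambda(2\psi+\eps)\qquad\text{for all }\psi\in V_\ph\text{ and }\eps\in\{0,1\}.
\]
\end{clm}

\begin{proof}
Write $N_\psi=\{y:(y,\psi)\in N\}$. For each $y\in N_\ph$, choose $w(y)$ which is $1$-good for $y$. Let $U$ be the open set of all $y'\in A^\Z$ that agree with some $y\in N_\ph$ on $[-w(y),w(y)]$. Since $N$ is compact, $V_\ph=\{\psi:N_\psi\subseteq U\}$ is an open neighbourhood of $\ph$.

Let $\psi\in V_\ph$. Choose $p$ with $\hat R(p)=(y',\psi)\in N$, and let $y\in N_\ph$ witness that $y'\in U$. By \eqref{good} and Lemma \ref{identity},
\[
(py)(\eps)=c_{2p}(\eps)=(py')(\eps).
\]
Both $(py,\ph+\psi)$ and $(py',2\psi)$ belong to $N$. Hence
\begin{equation}\label{meet}
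\Lambda(\ph+\psi+\eps)\cap\Lambda(2\psi+\eps)\ne\emptyset\qquad\text{for all }\psi\in V_\ph.
\end{equation}

Now let $\psi\in V_\ph$ and $i\in\Lambda(\ph+\psi+\eps)$. By Claim \ref{dense}, every neighbourhood of $\psi$ contains some $\psi'\in V_\ph$ with $\ph+\psi'+\eps\in O_i$. For such $\psi'$, \eqref{meet} gives $2\psi'+\eps\in K_i$. As $K_i$ is closed, $2\psi+\eps\in K_i$.
\end{proof}

\textbf{Step 3.} We now pass from an approximate fit for $R$ to an exact fit for $c$.

\begin{clm}\label{rigid}
There is an open set $W\subseteq A^\Z\times K$ containing $\Sigma$ such that, for all $p\in\N^*$, if $\hat R(p)\in W$ then $\hat c(2p)$ fits on $\{0,1\}$.
\end{clm}

\begin{proof}
It is enough to find such a neighbourhood of each $(x,\ph)\in\Sigma$. Let $w$ be $1$-good for $x$, and take the set of all $(y,\psi)$ with $y=x$ on $[-w,w]$ and $\psi\in V_\ph$. Suppose that $\hat R(p)$ lies in this set. Using \eqref{good}, then $p(x,\ph)\in\Sigma$, and then Claim \ref{local}, we get
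\[
c_{2p}(\eps)=(px)(\eps)\in\Lambda(\ph+\bar p+\eps)\subseteq\Lambda(2\bar p+\eps)
\]
for $\eps\in\{0,1\}$.
\end{proof}

\textbf{Step 4.} This is the main step. We rule out long stretches on which $c$ fails to fit by looking at the last good interval before such a stretch.

\begin{clm}\label{spread}
Every minimal subset of $Z_c$ is contained in $\Sigma$.
\end{clm}

\begin{proof}
Choose an open $W_0$ with $\Sigma\subseteq W_0\subseteq\cl W_0\subseteq W$. By compactness, there is $m\ge1$ such that every point that fits on $[-m,m]$ lies in $W_0$. Fix any $\ell\ge2m$ and define the open sets
\[
D=\bigcap_{t=0}^{\ell}T^{-t}W_0,\qquad D^+=\bigcap_{t=0}^{\ell}T^{-t}W.
\]
Then $\cl D\subseteq D^+$. Put $I=[0,2\ell+1]$. We record three facts.

\begin{enumerate}
\item[(a)] If $\hat R(p)\in D^+$, then $\hat c(2p)$ fits on $I$.
\item[(b)] If $\zeta$ fits on $I$, then $T^m\zeta\in D$.
\item[(c)] If $\zeta\in Z_c\cap\cl D$, then $T^n\zeta$ fits on $I$ for some $n\ge1$.
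\end{enumerate}

For (a), apply Claim \ref{rigid} to $p,p+1,\dots,p+\ell$. For (b), note that $[t,t+2m]\subseteq I$ whenever $0\le t\le\ell$.

For (c), write $\zeta=\hat c(2p+\eps)$ with $p\in\N^*$ and $\eps\in\{0,1\}$. By Lemma \ref{identity},
\[
\zeta=T^\eps p\hat R(p)=\lim_{a\to p}\hat R(p+a+\eps).
\]
Since $D^+$ is an open neighbourhood of $\zeta$, we have $\hat R(p+a+\eps)\in D^+$ for some $a\ge1$. By (a), the point $\hat c(2p+2a+2\eps)=T^{2a+\eps}\zeta$ fits on $I$.

\smallskip

We claim that the forward orbit of every point of $Z_c$ meets $\cl D$. Extend $c$ arbitrarily to $\Z$ and put $\zeta_0=(c,0)$, so that $\hat c(p)=p\zeta_0$ for all $p\in\N^*$. Let
\[
F=\{n\in\N:T^n\zeta_0\in D\}.
\]
Since $N\subseteq Z_R\cap D^+$, facts (a) and (b) show that $Z_c$ meets the open set $D$. So $F$ is infinite.

Suppose that the forward orbit of some $\hat c(p)$ avoids $\cl D$. Then for every $k$ there are arbitrarily large $n$ with $F\cap[n,n+k]=\emptyset$. Hence we can choose $n_1<n_2<\cdots$ in $F$ with $F\cap[n_k+1,n_k+k]=\emptyset$. Take $q\in\N^*$ containing $\{n_k:k\in\N\}$. Then $\hat c(q)\in\cl D$. Since $D$ is open, we also have $T^t\hat c(q)\notin D$ for all $t\ge1$. This contradicts (c) and (b), and our claim follows.

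By (c), every minimal subset of $Z_c$ therefore contains a point that fits on $I$, and a shift of that point fits on $[-\ell,\ell]$. As $\ell$ was arbitrarily large, compactness shows that every minimal subset of $Z_c$ meets $\Sigma$. Since $\Sigma$ is closed and invariant, it contains every such subset.
\end{proof}

\textbf{Step 5.} It remains to transfer this conclusion to $R$ and then to the integers.

\begin{clm}\label{unique}
Every minimal subset of $Z_R$ is contained in $\Sigma$.
\end{clm}

\begin{proof}
Let $N'\subseteq Z_R$ be minimal, and define $\Lambda'$, $K_i'$, $O_i'$ and $\Sigma'$ from $N'$ as before. Steps 1--4 apply to $N'$ too. Any minimal subset of $Z_c$ thus lies in $\Sigma\cap\Sigma'$, and it projects onto $K$. So $\Lambda(\ph)\cap\Lambda'(\ph)\ne\emptyset$ for all $\ph$. This gives $O_i'\subseteq K_i$, and hence $K_i'=\cl O_i'\subseteq K_i$. Therefore $N'\subseteq\Sigma'\subseteq\Sigma$.
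\end{proof}

Let $E$ be the set of those $n\in\N$ for which there is no $i$ with $n\in O_i$ and $c(n)=R(n)=i$. Suppose that $E$ is piecewise syndetic, and consider the finite colouring $f=(c,R,1_E)$.

There are $g$ and arbitrarily long intervals on which the gaps of $E$ are at most $g$. Taking a limit along their midpoints, we find a point of $Z_f$ whose third sequence takes the value $1$ with gaps at most $g$ on all of $\Z$. Let $N_f$ be a minimal subset of its orbit closure. The points of $N_f$ whose third sequence has value $1$ at $0$ form a non-empty relatively open set. By Lemma \ref{semiopen} and Claim \ref{dense}, there are $p\in\N^*$ and $i\in A$ with
\[
\hat f(p)\in N_f,\qquad E\in p,\qquad \bar p\in O_i.
\]
The natural images of $N_f$ in $Z_c$ and in $Z_R$ are minimal. By Claims \ref{spread} and \ref{unique}, both $\hat c(p)$ and $\hat R(p)$ lie in $\Sigma$, so $c_p(0)=R_p(0)=i$. Thus $p$ contains the set of $n\in O_i$ with $c(n)=R(n)=i$. That set is disjoint from $E$, a contradiction.

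This proves (1). For (2), take $V=V_0$ from Claim \ref{local}, so that $\Lambda(\psi)\subseteq\Lambda(2\psi)$ for all $\psi\in V$. The proof of the Main Theorem is complete. \qed

\subsection{Deducing the corollaries}\label{apps}

\begin{proof}[Proof of Corollary \ref{walk}]
Let $d$ be the given colouring. Form a bipartite graph with a left and a right copy of each colour, joining the left copy of $i$ to the right copy of $j$ when $i\to j$. Let $\lambda(i)$ and $\mu(i)$ be the connected components of the left and right copies of $i$. Put
\[
c(n)=\lambda(d(2n)),\qquad r(n)=\mu(d(n)).
\]
Every infinite set has an infinite subset $X$ with $d$ constant on $2X$ and on $X\oplus X$, so $c$ predicts $r$. By the Main Theorem, $c(n)=r(2n)$ for some $n$. The two copies of $i_0=d(2n)$ are then joined by a path, which is the required sequence.

If every arrow had the form $i\to\pi(i)$, we would get $i_0=i_1=\dots=i_k$ and then $\pi(i_0)=i_0$.
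\end{proof}

\begin{proof}[Proof of Corollary \ref{dilate}]
Suppose first that an odd prime $q$ divides $k$. Let $v$ be the $q$-adic valuation, and colour $n$ by the parity of $\lfloor v(n)/v(k)\rfloor$. Every infinite $X$ contains distinct $x,y$ with $v(x+y)=v(x)$. Indeed, either we can take $v(x)<v(y)$, or $v$ has a constant value $e$ on $X$ and we can take $x\equiv y\pmod{q^{e+1}}$. Then $x+y$ and $kx$ have different colours.

Now let $k=2^j$. The case $j=0$ follows from Hindman's finite sums theorem \cite{hindman}, so assume that $j\ge1$. If $r:\N\to\{0,1\}$ is a counterexample, then $c(n)=1-r(kn)$ predicts $r$. Take $O_0$, $O_1$, $E$ and $V$ from the Main Theorem.

The set of $n$ with $2^sn\in V$ for all $0\le s<j$ is syndetic, while the set of $n$ with $2^sn\in E$ for some $0\le s<j$ is not piecewise syndetic. Pick $n$ in the first set and outside the second. By (1) and (2), the numbers $n,2n,\dots,2^{j-1}n$ all lie in the same $O_i$. By (1), $c(n)=i=r(2^jn)$, contrary to the definition of $c$.
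\end{proof}

\begin{proof}[Proof of Corollary \ref{canonical}]
Suppose that a canonical colouring with $m+2$ colours has no infinite monochromatic sumset. We use the patterns of \cite{lr,six} with one extra entry in front. For $l\le m$ and $n\in\N$, let $g_l(n)$ be the colour of the sequence
\[
(n,\underbrace{2,\dots,2}_{2l},\underbrace{4,\dots,4}_{m-l}).
\]

Fix $a\in\N$ and $l<k\le m$. Choose pairwise disjoint sets $b_0,b_1,\ldots\subseteq\omega\setminus(2l+1)$, each of size $k-l$. Let $x_i$ take the value $a$ at coordinate $0$, the value $1$ at $1,\dots,2l$, the value $2$ on $b_i$ and on $[\omega,\omega+m-k)$, and the value $0$ elsewhere. Then $2x_i$ has colour $g_l(2a)$, and $x_i+x_j$ has colour $g_k(2a)$ for $i\ne j$. So these colours differ.

For even $n$, the colours $g_0(n),\dots,g_m(n)$ are therefore distinct. Let $r(n)$ be the one remaining colour, and define $r$ arbitrarily on the odd numbers. We claim that $c(n)=g_0(2n)$ predicts $r$.

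Let $Y\subseteq\N$ be infinite, with $c$ constant on $Y$ and $r$ constant on $Y\oplus Y$. Passing to an infinite subset, we may assume that the elements of $Y$ have the same parity and that each $g_l$ is constant on $Y\oplus Y$. Fix $l\le m$, and choose pairwise disjoint sets $b_y\subseteq\omega\setminus\{0\}$ of size $l$ for $y\in Y$. Let $x_y$ take the value $y$ at coordinate $0$, the value $2$ on $b_y$ and on $[\omega,\omega+m-l)$, and the value $0$ elsewhere. Then $2x_y$ has colour $c(y)$, and $x_y+x_{y'}$ has colour $g_l(y+y')$ for $y\ne y'$. Hence the value of $c$ on $Y$ differs from the value of $g_l$ on $Y\oplus Y$. As this holds for every $l\le m$, it equals the value of $r$ on $Y\oplus Y$.

By the Main Theorem, $g_0(2n)=r(2n)$ for some $n$, contrary to the definition of $r$.
\end{proof}

\section{Open problems}

The case $m=1$ of Corollary \ref{canonical} needs only $\omega+1$ coordinates. An arbitrary colouring of $\R$ need not be canonical on any infinite subset of a Hamel basis, however, and we could not settle the following question.

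\begin{prob}
Does ZFC prove that every $3$-colouring of $\R$ has an infinite monochromatic sumset $X+X$?
\end{prob}

Our proof of Corollary \ref{canonical} lets just one coefficient vary. Further colours might be gained by varying several.

\begin{prob}
What is the least number of colours in a canonical colouring of $N(\omega+m)$ with no infinite monochromatic sumset?
\end{prob}

Corollary \ref{walk} gives a necessary condition on the relation $i\to j$, but no characterization.

\begin{prob}
Which finite directed graphs arise as the relation $i\to j$ of a finite colouring of $\N$?
\end{prob}

Finally, the exceptional set in the Main Theorem cannot always be taken finite, since changing $r$ on the powers of $2$ does not affect prediction.

\begin{prob}
If $c$ predicts $r$, must $\{n:c(n)\ne r(2n)\}$ have upper Banach density zero?
\end{prob}

\end{document}
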